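\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\E{\mathbb E}\def\Eh{\widehat{\mathbb E}}\def\M{\mathbb M}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\T{\mathbb T}
\def\F{\mathbb F}\def\Fc{\mathcal F}\def\Ec{\mathcal E}
\def\drm{\mathrm d}\def\1{\mathbf 1}\def\eps{\varepsilon}
\def\dist{\mathbf d}

\title{\bf Uniqueness and Indeterminacy of Radner Equilibria
in Incomplete Brownian Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
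\maketitle

\begin{abstract}
We address the uniqueness problem for incomplete Radner equilibria with
exponential utilities, for a finite population or a mean field population with
common noise. We prove that there is exactly one equilibrium when the data are
regular, for instance uniformly continuous functionals of the Brownian path.
The endowments are bounded, but no smallness or Markov assumption is made.
Regularity cannot be dropped: two identical agents who hold opposite sides of
a digital option may face a continuum of equilibria. The uniqueness proof
combines a no--arbitrage reduction with a hole--filling argument in the time
variable, and extends to a general class of systems of quadratic backward SDEs.
\end{abstract}

\section{Introduction}

An equilibrium model is meant to determine asset prices from preferences and
endowments, and it does so only if the equilibrium is unique. In a complete
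market, agents with exponential utilities aggregate into a representative agent
whose marginal utility fixes the prices. In an incomplete market, the risk
premium at each date depends on the value of the unhedgeable risks, which in
turn depends on all later risk premia. The equilibrium of Radner \cite{Radner}
is then described by a fully coupled system of quadratic backward SDEs. Xing \&
\v Zitkovi\'c \cite{XZ} call the incomplete market equilibrium problem
``arguably the most important open problem in stochastic financial economics''.

We consider the model of Kardaras, Xing \& \v Zitkovi\'c \cite{KXZ} and its
mean field version, due to Fujii \& Sekine \cite{FS}. For a finite population,
existence and uniqueness are proved in \cite{KXZ} under a smallness condition.
For large endowments which are H\"older functions of a nondegenerate Markov
state, \cite{XZ} gives an equilibrium which is unique within a class of
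Markovian equilibria. In the mean field case, the results of \cite{FS} and of
Horst, Schmidek \& Zhang \cite{HSZ} require smallness or a special form of the
endowments, while the global result of Zhang \cite{Zhang} excludes common
noise. The global uniqueness theorems for non--Markovian systems in
\cite{JZ,Jackson,FHT} rest on structures that the equilibrium system does not
have. To our knowledge, uniqueness for large endowments has been neither proved
nor disproved. We obtain the following answers.
\begin{itemize}
\item For bounded {\it regular} data of any size there is exactly one
equilibrium, among all continuous price processes with the prescribed
volatility, and it is stable (Theorem \ref{thm:main}). Regularity means that no
short period of time has a sizeable influence on the data. The result covers
finite and mean field populations, path dependence and degenerate factors.
\item Uniqueness fails for general bounded endowments, even Markovian ones.
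There is an open set $E\subset\R^2$ such that two identical agents who bet
against each other on $\{B_T\in E\}$, for a planar Brownian motion $B$, face a
continuum of equilibria (Theorem \ref{thm:multi}). Such endowments are
exceptional in the sense of Baire.
\item The uniqueness result holds for all locally Lipschitz quadratic systems
which satisfy the a priori boundedness condition (AB) of \cite{XZ}, without any
triangular structure (Theorem \ref{thm:bsde} and Example \ref{ex:AB}).
\end{itemize}

Our starting point is the idea used by Bassou, Djete \& Touzi \cite{BDT} for
a different problem, the mean field game of cross--holding. An equilibrium
cannot offer an increasing profit. This forces the drift to be the volatility
times a common market price of risk $\lambda$, and reduces the problem of each
agent to a portfolio optimization with random endowment. In our setting, market
clearing makes this restriction quantitative: $\lambda$ obeys a universal BMO
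bound. Every equilibrium then comes from a bounded solution of
\begin{equation}\label{bsde}
\drm Y_t=\tfrac12\big(|Z_t|^2-|\Pi_tZ_t-\lambda_t|^2\big)\drm t
+Z_t\cdot\drm W_t,
\qquad \lambda_t=\Pi_t\Eh[Z_t],\qquad Y_T=\xi .
\end{equation}
Here $Y$ is the certainty equivalent of an agent with endowment $\xi$, $\Pi$ is
the projection on the traded risks, and $\Eh$ is the average over the
population.

A BMO bound does not yield uniqueness. What we need is a small BMO norm on
short intervals. Take $t<s<u$ with $s$ very close to $t$. If much risk is
resolved on $[t,s]$, then $Y_s$ depends strongly on the noise of this period.
If $Y_u$ is regular, it hardly depends on that noise, so much risk must also be
resolved on $[s,u]$. The BMO bound prevents this from happening at all scales.
This is a version in the time variable of the hole--filling technique of Widman
\cite{Widman}, whose space--time version underlies the Markovian theory
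\cite{BF,XZ}. We measure regularity with the decoupling operators of Geiss \&
Ylinen \cite{GY}. The use of intervals of small BMO norm is classical, see
Tevzadze \cite{Tevzadze} and Harter \& Richou \cite{HR}.

The counterexample has a discrete time origin. When traded and untraded risks
alternate, backward induction has an unstable fixed point. We encode infinitely
many such periods in the fine scales of $B_T$ by superposing faster and faster
oscillations, in the spirit of convex integration \cite{MS}. The closest work
is that of Wang \cite{Wang}, on a different two--dimensional system which
arises in a differential game. It proves existence, nonuniqueness for a
path--dependent terminal condition by bifurcation of a backward map, and
generic uniqueness from stability at a dense set of explicitly solvable data.
Our Baire argument is the same as the one used there.

Throughout, the volatility is exogenous and the assets are in zero net supply,
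as in \cite{KXZ,FS}. Regularity is sufficient for uniqueness, and we do not
claim that it is necessary.

\section{The one--period economy}\label{sec:one}

Consider two agents with utility $-e^{-x}$ and bounded endowments
$\eta=(\eta^1,\eta^2)$. For $y\in\R^2$, set $\bar y:=\frac12(y^1+y^2)$ and
$$
\psi_1(y):=e^{-\bar y}\,(1,\;y^1-y^2),\qquad
\psi_2(y):=(e^{-y^1},e^{-y^2}),\qquad
V_j(\eta):=\psi_j^{-1}\big(\E[\psi_j(\eta)]\big).
$$
Each $\psi_j$ is a diffeomorphism from $\R^2$ onto an open convex set. The pair
of equilibrium certainty equivalents is $V_1(\eta)$ when the risk is traded,
and $V_2(\eta)$ when it is not, see Lemma \ref{lem:explicit}.

Let $c_1:=(12,-12)$ and $c_2:=-c_1$. The value of a lottery which pays $y$ with
probability $r\in[0,1]$, and $c_j$ otherwise, is
$$
\Phi_j^r(y):=\psi_j^{-1}\big(r\psi_j(y)+(1-r)\psi_j(c_j)\big).
$$
We now let the two kinds of periods alternate. The index $k$ in
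$\psi_k,V_k,c_k,\Phi_k$, and in $q_k$ below, is read modulo $2$. The next
result says that backward induction over infinitely many periods does not
determine the initial value.

\begin{proposition}\label{prop:orbits}
There exist $q_1,q_2\in(0,\frac12)$, a compact arc $\Gamma\subset\R^2$ not
reduced to a point, and uniformly bounded continuous maps
$y_k:\Gamma\to\R^2$, $k\ge0$, such that
$$
y_0(\zeta)=\zeta\quad\mbox{and}\quad
y_{k-1}(\zeta)=\Phi_k^{q_k}\big(y_k(\zeta)\big),
\qquad k\ge1,\ \zeta\in\Gamma .
$$
\end{proposition}

The proof is an explicit computation, given in Appendix \ref{app}.

\section{Continuous time Radner equilibrium}

Let $(\Omega,\P)$ be the completed product of two probability spaces. The first
one is the Wiener space of the common noise $W^0$. The second one carries the
type of a representative agent and an independent idiosyncratic Brownian motion
$W^1$, possibly of dimension zero. We set $W:=(W^0,W^1)$, with values in
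$\R^d$. The augmented filtration generated by the type and $W$ is
$\F=(\Fc_t)_{t\le T}$, and the one generated by $W^0$ is $\F^0$. We write
$$
\E_t:=\E[\,\cdot\,|\Fc_t],\qquad \Eh:=\E[\,\cdot\,|\Fc^0_T],\qquad
\M_t:=\E_t+\Eh\E_t .
$$
The operators $\Eh$ and $\E_t$ commute, and $\Eh\M_t\le2\M_t$ on nonnegative
variables. An economy with $I$ agents is the case where the type is uniform on
$\{1,\dots,I\}$ and $W=W^0$.

For a progressively measurable $Z$, we set
$\|Z\|^2_{[v,u]}:=\sup_{t\in[v,u]}\|\E_t\int_t^u|Z_r|^2\drm r\|_\infty$.
We shall use two standard facts, see Kazamaki \cite{Kazamaki}. First, if
$\|Z\|^2_{[v,u]}\le m$, then for $t\in[v,u]$ and any continuous adapted
$X\ge0$,
\begin{equation}\label{energyineq}
\E_t\Big[\Big(\int_t^u|Z_r|^2\drm r\Big)^2\Big]\le2m^2,\qquad
\E_t\int_t^uX_r|Z_r|^2\drm r\le m\,\E_t\Big[\sup_{[t,u]}X\Big].
\end{equation}
Second, if $\|Z\|^2_{[0,T]}\le m$, then $H:=\Ec(\int Z\cdot\drm W)$ is a
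martingale and satisfies the reverse H\"older inequality
\begin{equation}\label{RH}
\E_t\big[(H_T/H_t)^p\big]\le C,\quad t\le T,
\quad\mbox{for some $p>1$ and $C$ depending only on $m$.}
\end{equation}

The market consists of a riskless asset with zero interest rate, and of $n$
risky assets with prices
$$
S_t=A_t+\int_0^t\sigma_r\,\drm W_r .
$$
The $n\times d$ matrix $\sigma$ is given. It is $\F^0$--progressively
measurable, $\int_0^T|\sigma_t|^2\drm t<\infty$ a.s., and its columns
corresponding to $W^1$ vanish. We denote by $\Pi_t$ the orthogonal projection
on the range of $\sigma_t^\top$. The unknown $A$ is any continuous
$\F^0$--adapted process of finite variation with $A_0=0$.

The agent has a bounded $\Fc_T$--measurable endowment $\xi$, and an
$\Fc_0$--measurable risk aversion $\gamma>0$ with $\gamma$ and $1/\gamma$
bounded. An $\F$--progressively measurable strategy $\pi$ has exposure
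$\alpha:=\sigma^\top\pi$ and gain $X^\pi:=\int_0^\cdot\pi\cdot\drm S$.
Following Hu, Imkeller \& M\"uller \cite{HIM}, we call it {\it admissible} if
$\int_0^T|\pi\cdot\drm A|<\infty$ a.s., $\E\int_0^T|\alpha_t|^2\drm t<\infty$,
and $e^{-\gamma X^\pi}$ is of class (D).

\begin{definition}
A pair $(A,\pi)$, with $\pi$ admissible, is an equilibrium if

{\rm (i)} $\pi$ maximizes $\E[-e^{-\gamma(X_T^\pi+\xi)}]$ among all admissible
strategies,

{\rm (ii)} the market clears: $\Eh[\alpha_t]=0$, $\drm t\otimes\drm\P$--a.e.

\noindent Equilibria with the same $(A,\alpha)$ are identified.
\end{definition}

Condition (ii) follows from $\Eh[\pi]=0$, and is equivalent to it for the
representative $\pi=(\sigma^\top)^+\alpha$, where $^+$ denotes the
pseudo--inverse.

Strategies can be pasted along $\Fc_0$--measurable sets, so (i) amounts to
optimality conditional on the type. Replacing $(\pi,\xi)$ by
$(\gamma\pi,\gamma\xi)$, and weighting the law of the type by
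$\gamma^{-1}/\E[\gamma^{-1}]$, we may therefore {\it assume from now on that
$\gamma=1$}. We also fix a constant $L$ with $|\xi|\le L$.

We finally introduce our regularity condition. Enlarge the two factors of
$\Omega$, and the filtration, with an independent copy $W'$ of $W$. For
$t\le s$, let $W^{t,s}$ be the Brownian motion whose increments are those of
$W'$ on $(t,s]$, and those of $W$ elsewhere. If a random variable or a process
$\eta$ is a functional of the type and $W$, then $\eta^{t,s}$ denotes the same
functional of the type and $W^{t,s}$.

\begin{definition}
A bounded random variable or process $\eta$ is regular if
$$
\rho_\eta(h):=\sup_{0\le s-t\le h}\big\|\E_t|\eta-\eta^{t,s}|\big\|_\infty
\longrightarrow0\quad\mbox{as }h\searrow0 .
$$
For a process, $|\cdot|$ stands here for the essential supremum in time.
\end{definition}

Since $\E_t\eta$ is the conditional expectation of $\eta^{t,s}$ given the type
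and $W_{\cdot\wedge s}$, we have
\begin{equation}\label{influence}
\E_t\big|\E_s\eta-\E_t\eta\big|\le\rho_\eta(s-t).
\end{equation}

\begin{example}\label{ex:regular}
Let $X$ solve an SDE driven by $W$ whose coefficients are bounded and uniformly
Lipschitz. They may be degenerate and path--dependent. The BDG and Gronwall
inequalities give $\E_t[\sup|X-X^{t,s}|^2]\le C(s-t)$. Hence every bounded
functional of the type and $X$ which is uniformly continuous in the path,
uniformly in the type, is regular. Likewise, $\Pi$ is regular if it is
deterministic, or a uniformly continuous function of $(t,X_t)$.
\end{example}

\section{Arbitrage free prices}

We have not assumed that $A$ is absolutely continuous, nor that a martingale
measure exists. Both properties are consequences of equilibrium. The first step
below adapts the no--increasing profit argument of \cite[Section 4]{BDT}, see
also Fontana \cite{Fontana}.

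\begin{theorem}\label{thm:NA}
Let $(A,\pi)$ be an equilibrium. Then $\drm A_t=\sigma_t\lambda_t\drm t$ for
some $\F^0$--progressively measurable process $\lambda=\Pi\lambda$, and
$\|\lambda\|^2_{[0,T]}\le4L$.
\end{theorem}

\begin{proof} We write $X:=X^\pi$.

\smallskip\noindent
{\bf 1.} Let $\Lambda_t$ be the sum of $t$ and of the total variations of the
components of $A$ on $[0,t]$, and write $\drm A=b\,\drm\Lambda$ and
$\drm t=k\,\drm\Lambda$. Let $w$ be the component of $b$ orthogonal to the
range of $k\sigma$. The strategy $w$ is bounded and has zero exposure, and its
gain $\int|w|^2\drm\Lambda$ is nondecreasing. Thus $\pi+w$ is admissible, and
the optimality of $\pi$ forces this gain to vanish. So $b$ lies in the range of
$k\sigma$, and $\drm A=\sigma\lambda\,\drm t$ with
$\lambda:=k^{-1}\sigma^+b\,\1_{\{k>0\}}$. In particular
$\drm X=\alpha\cdot(\lambda\,\drm t+\drm W)$.

\smallskip\noindent
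{\bf 2.} The positive martingale $H_t:=\E_t[e^{-X_T-\xi}]$ satisfies
$\drm H=-H\nu\cdot\drm W$ with $\int_0^T|\nu|^2\drm t<\infty$. For $e\in\R^d$
and $m\ge1$, let $G$ be the gain of the exposure
$\1_{\{|\lambda|\le m\}}\Pi e$. If $\tau$ is a stopping time such that
$G_{\cdot\wedge\tau}$ is bounded, then $X+xG_{\cdot\wedge\tau}$ is an
admissible gain for all $x\in\R$. The first order condition at $x=0$ reads
$\E[H_\tau G_\tau]=0$. Hence $HG$ is a local martingale, and its drift
vanishes. As $e$ and $m$ are arbitrary, we get $\Pi\nu=\lambda$. In particular
$\int_0^T|\lambda|^2\drm t<\infty$.

\smallskip\noindent
{\bf 3.} It is admissible to stop trading at time $t$ on any event of $\Fc_t$.
By optimality,
\begin{equation}\label{lower}
H_t\le e^{L-X_t},\quad\mbox{and therefore}\quad
H_T/H_t\ge e^{-2L-(X_T-X_t)}.
\end{equation}
Market clearing and the ordinary and stochastic Fubini theorems give
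$\Eh[X_T-X_t]=0$. Then $\Eh[H_T/H_t]\ge e^{-2L}$ by Jensen's inequality.

Let $\tau:=T\wedge\inf\{r\ge t:\int_t^r|\lambda|^2\ge m\}$ and
$N:=\exp\big(\int_t^{\cdot\wedge\tau}\lambda\cdot\drm W
+\frac12\int_t^{\cdot\wedge\tau}|\lambda|^2\drm r\big)$.
Since $\lambda\cdot\nu=|\lambda|^2$, the process $HN$ is a positive local
martingale on $[t,T]$, so that $\E_t[N_TH_T/H_t]\le1$. As $N_T$ is
$\Fc^0_T$--measurable, applying $\Eh$ yields $\E_t[N_T]\le e^{2L}$. Thus
$\frac12\E_t\int_t^\tau|\lambda|^2\drm r=\E_t[\log N_T]\le2L$, and we let
$m\to\infty$.
\end{proof}

Whenever $\|\lambda\|^2_{[0,T]}\le4L$, we denote by $\Q$ the probability with
density process $H^\lambda:=\Ec(-\int\lambda\cdot\drm W)$. By \eqref{RH} and
Jensen's inequality, there is $K_0$ depending only on $L$ with
\begin{equation}\label{entropy}
\tfrac12\E^\Q_t\int_t^T|\lambda_r|^2\drm r
=\E^\Q_t\big[\log(H^\lambda_T/H^\lambda_t)\big]\le K_0 .
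\end{equation}

\section{The reduced equilibrium problem}

A {\it solution} of a backward SDE on $[v,T]$ will always mean a pair $(Y,Z)$
with $Y$ continuous, adapted and bounded, and
$\E\int_v^T|Z_t|^2\drm t<\infty$. We compare solutions on $[0,u]$ by means of
$$
\dist_u(Y,Y')^2:=\E\Big[\sup_{t\le u}|Y_t-Y'_t|^2
+\int_0^u|Z_t-Z'_t|^2\drm t\Big].
$$
Let $\mathcal B_L$ be the set of terminal values bounded by $L$, with the
complete metric of $\mathbb L^2$. This section is devoted to the following
result.

\begin{theorem}\label{thm:main}
Let $\Pi$ be regular.

{\rm (i)} For each regular $\xi\in\mathcal B_L$ there is exactly one
equilibrium.

{\rm (ii)} If $\xi^n\to\xi$ in $\mathcal B_L$ and $\xi$ is regular, then for
any choice of equilibria for the $\xi^n$ we have
$(\lambda^n,\alpha^n)\to(\lambda,\alpha)$ in
$\mathbb L^2(\drm t\otimes\drm\P)$.

{\rm (iii)} The endowments with exactly one equilibrium contain a dense
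$G_\delta$ subset of $\mathcal B_L$.
\end{theorem}

\subsection{Reduction to the backward SDE}

With $\Pi^\perp:=I_d-\Pi$, the drift in \eqref{bsde} can also be written as
\begin{equation}\label{f}
f=\tfrac12|\Pi^\perp Z|^2+\lambda\cdot Z-\tfrac12|\lambda|^2,
\quad\mbox{and satisfies}\quad
f\le\tfrac12|Z|^2,\quad\Eh[f]\ge\tfrac12|\lambda|^2 .
\end{equation}
The next statement is known when $\lambda$ is assumed to be in BMO, see
\cite{KXZ,FS}. Theorem \ref{thm:NA} removes this assumption.

\begin{proposition}\label{prop:reduction}
The relations $\drm A=\sigma\lambda\,\drm t$ and $\alpha=\lambda-\Pi Z$ define
a bijection from the solutions of \eqref{bsde} on $[0,T]$ onto the equilibria.
The optimal expected utility, conditional on the type, is $-e^{-Y_0}$.
\end{proposition}

\begin{proof}
{\bf 1.} Let $(Y,Z)$ be a solution. By \eqref{f}, the drift of $e^{-2Y}$ is at
least $e^{-2Y}|Z|^2$. Therefore
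\begin{equation}\label{Zbmo}
\E_t\int_t^T|Z_r|^2\drm r\le e^{4\|Y\|_\infty}.
\end{equation}
For an admissible strategy with exposure $\alpha'$ and gain $X'$, the process
$e^{-X'-Y}$ is of class (D), with drift
$\frac12|\alpha'-\alpha|^2e^{-X'-Y}$. It is thus a submartingale. For
$\alpha'=\alpha$ it equals $e^{-Y_0}\Ec(-\int(\alpha+Z)\cdot\drm W)$, which is
a martingale by \eqref{Zbmo}. Hence $\alpha$ is admissible and optimal, with
value $-e^{-Y_0}$, and clearly $\Eh[\alpha]=0$. Moreover
$Y_t=-X_t-\log\E_t[e^{-X_T-\xi}]$, so the map is injective.

\smallskip\noindent
{\bf 2.} Given an equilibrium, let $H,\nu$ be as in the proof of Theorem
\ref{thm:NA}, and set $Y:=-X-\log H$ and $Z:=\nu-\alpha$. Then
$\Pi Z=\lambda-\alpha$, so that $\lambda=\Pi\Eh[Z]$, and It\^o's formula gives
\eqref{bsde}. By \eqref{lower} we have $Y\ge-L$.

For the upper bound, Young's inequality gives
$H^\lambda X^-\le e^{X^-}+H^\lambda\log^+H^\lambda$, which is of class (D). The
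local martingale $H^\lambda X$ is then a supermartingale, that is, $X$ is a
$\Q$--supermartingale. By Jensen's inequality and \eqref{entropy},
$$
e^{-Y_t}=\E^\Q_t\Big[\exp\big(X_t-X_T-\xi-\log(H^\lambda_T/H^\lambda_t)\big)\Big]
\ge e^{-L-K_0}.
$$
So $Y$ is bounded, and \eqref{Zbmo} follows by localization.
\end{proof}

We shall use only a few properties of \eqref{bsde}, which we isolate for the
more general $\R^k$--valued equation
\begin{equation}\label{general}
\drm Y_t=F_t\big(\theta_t,Y_t,Z_t,\Eh[Z_t]\big)\drm t+Z_t\,\drm W_t,
\qquad Y_T=\xi .
\end{equation}
Here $F$ is deterministic and Borel, and $\theta$ is a bounded progressively
measurable process with values in a Euclidean space.

\begin{assumption}\label{ass}
{\rm (i)} With $w=(z,\bar z)$, and locally uniformly in
$(\theta,\theta',y,y')$, we have $|F_t(\theta,y,0)|\le C$ and
\begin{align*}
|F_t(\theta,y,w)-F_t(\theta,y,w')|&\le C(1+|w|+|w'|)|w-w'|,\\
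|F_t(\theta,y,w)-F_t(\theta',y',w)|&\le C(1+|w|^2)(|\theta-\theta'|+|y-y'|).
\end{align*}
{\rm (ii)} There is $K\ge L$ such that each solution on any interval $[v,T]$,
with terminal value in $\mathcal B_L$, satisfies $|Y|\le K$ and
$\|Z\|_{[v,T]}\le K$.

\smallskip\noindent
{\rm (iii)} There are $C$ and $\beta\in(0,1]$ such that, for each such
solution, $v\le t\le s\le T$, and each $\Fc_t$--measurable $c$ with $|c|\le K$,
$$
|Y_t-c|\le C\big(\M_t|Y_s-c|+s-t\big)^\beta .
$$
\end{assumption}

In the equilibrium model, (iii) is a local form of no--arbitrage: if all agents
face almost riskless continuation values at time $s$, there is almost nothing
to gain from trading before $s$.

\begin{lemma}\label{lem:ass}
Equation \eqref{bsde} satisfies Assumption \ref{ass}, with $\theta=\Pi$ and
$\beta=\frac12$.
\end{lemma}

\begin{proof}
Part (i) is clear. By \eqref{f}, $e^{-Y}$ is a submartingale, and
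\begin{equation}\label{two}
Y_t\ge-\log\E_t[e^{-Y_s}],\qquad
\tfrac12\E_t\int_t^s|\lambda_r|^2\drm r\le\Eh\big[\E_tY_s-Y_t\big].
\end{equation}
Taking $s=T$ gives $Y\ge-L$ and $\|\lambda\|^2_{[v,T]}\le4L$. We extend
$\lambda$ by zero before $v$. By \eqref{f} again,
$Y+\frac12\int|\lambda|^2\drm r$ is a $\Q$--submartingale, so $Y\le L+K_0$.
Together with \eqref{Zbmo}, this proves (ii).

Let $m:=\E_t|Y_s-c|$. The first inequality of \eqref{two} gives
$c-Y_t\le\E_t[e^{c-Y_s}-1]\le e^{2K}m$. The second one then gives
$\E_t\int_t^s|\lambda|^2\drm r\le C\Eh[m]$. Finally, by \eqref{f} and the
Cauchy--Schwarz inequality,
\[
Y_t-c\le m+\E_t\int_t^s\big(|\lambda_r||Z_r|+\tfrac12|\lambda_r|^2\big)\drm r
\le C\big(m+\Eh[m]\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:AB}
Let $F$ satisfy Assumption \ref{ass} (i) and condition (AB) of \cite{XZ} in the
following form: $e_j\cdot F\ge-\ell-\frac12|z^\top e_j|^2$, for a constant
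$\ell$ and vectors $e_1,\dots,e_m$ which positively span $\R^k$. Then
$\exp(e_j\cdot Y_t+\ell t)$ is a submartingale, so that
$$
e_j\cdot(Y_t-c)\le\ell(s-t)+\log\E_t\big[e^{e_j\cdot(Y_s-c)}\big].
$$
Since $|y|\le C\max_je_j\cdot y$, this gives the bound on $Y$, and (iii) with
$\beta=1$. The drift of $e^{2e_j\cdot Y}$ is at least
$e^{2e_j\cdot Y}(|Z^\top e_j|^2-2\ell)$, which gives the bound on $Z$. So
Assumption \ref{ass} holds.
\end{example}

By Proposition \ref{prop:reduction} and Lemma \ref{lem:ass}, Theorem
\ref{thm:main} is a special case of the next result.

\begin{theorem}\label{thm:bsde}
Let Assumption \ref{ass} hold, and let $\theta$ be regular.

{\rm (i)} For each regular $\xi\in\mathcal B_L$, equation \eqref{general} has
exactly one solution $(Y,Z)$ on $[0,T]$.

{\rm (ii)} If moreover $\xi^n\to\xi$ in $\mathcal B_L$, then
$\dist_T(Y^n,Y)\to0$ for any solutions $(Y^n,Z^n)$ with terminal values
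$\xi^n$.

{\rm (iii)} The terminal values with exactly one solution contain a dense
$G_\delta$ subset of $\mathcal B_L$.
\end{theorem}

\subsection{Uniqueness for regular data}

In this subsection Assumption \ref{ass} is in force, and all terminal values
are in $\mathcal B_L$. The constants $C$ depend only on $T$, the bound on
$\theta$, and the constants of that assumption. To a solution we associate
$$
a_t^2:=1+|Z_t|^2+\Eh\big[|Z_t|^2\big].
$$
The drift satisfies $|F|\le Ca^2$. Moreover $\Eh[a^2]\le2a^2$ and
$\|a\|_{[v,T]}\le C$.

\begin{lemma}\label{lem:cacc}
In the setting of Assumption \ref{ass} {\rm (iii)},
$$
\E_t\int_t^sa_r^2\,\drm r\le C\big(\M_t|Y_s-c|+s-t\big)^{\beta/2}.
$$
\end{lemma}

\begin{proof}
The process $N_r:=\M_r|Y_s-c|+s-t$ is a bounded nonnegative martingale on
$[t,s]$, and $|Y_r-c|\le CN_r^\beta$. Doob's inequality gives
$\E_t[\sup N^2]\le CN_t$. By It\^o's formula for $|Y-c|^2$, the
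Cauchy--Schwarz inequality and \eqref{energyineq},
$$
\E_t\int_t^s|Z_r|^2\drm r\le\E_t|Y_s-c|^2
+C\,\E_t\Big[\sup N^\beta\int_t^sa_r^2\,\drm r\Big]\le CN_t^{\beta/2}.
$$
We conclude by applying $\Eh$, since $\Eh[N_t]\le2N_t$ and $s-t\le N_t$.
\end{proof}

The next lemma compares a solution which is small on an interval with a second
solution. In case (a), the second one need not be small.

\begin{lemma}\label{lem:stab}
There is $\eps_0\in(0,1)$ with the following property. Let $(Y,Z)$ be a
solution on $[v,T]$ with $\|a\|_{[v,u]}\le\eps_0$, and let $t\le v$. Let
$(Y',Z')$ be either

{\rm (a)} a solution on $[v,T]$ with any terminal value in $\mathcal B_L$, and
set $\Delta:=0$; or

{\rm (b)} $(Y^{t,s},Z^{t,s})$ for some $s\in[t,v]$, and set
$\Delta:=\operatorname{ess\,sup}_r|\theta_r-\theta_r^{t,s}|$.

\noindent Then $\delta Y:=Y'-Y$ and $\delta Z:=Z'-Z$ satisfy
$$
J:=\M_t\Big[\sup_{[v,u]}|\delta Y|^2+\int_v^u|\delta Z_r|^2\drm r\Big]
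\le C\big(\M_t\big[|\delta Y_u|+\Delta\big]\big)^{\beta/2}.
$$
\end{lemma}

\begin{proof}
{\bf 1.} Let $N_r:=\M_r|\delta Y_u|$. We first check that
\begin{equation}\label{pointwise}
|\delta Y_r|\le C\big(N_r^\beta+\eps_0^\beta\big),\qquad r\in[v,u].
\end{equation}
We have $u-r\le\eps_0^2$ and $\E_r|Y_u-Y_r|\le C\eps_0$. In case (a),
\eqref{pointwise} follows from Assumption \ref{ass} (iii), applied to $Y'$
with $c=Y_r$. In case (b), $W^{t,s}$ and $W$ have the same increments after
$v$. So $(Y',Z')$ satisfies the dynamics \eqref{general} on $[v,u]$, on the
enlarged space, with $\theta^{t,s}$ in place of $\theta$, and
$\|a^{t,s}\|_{[v,u]}\le\eps_0$. Taking conditional expectations in the two
equations gives $|\delta Y_r|\le N_r+C\eps_0^2$, hence \eqref{pointwise}.

\smallskip\noindent
{\bf 2.} Let $D^2:=|\delta Z|^2+\Eh[|\delta Z|^2]$. The difference of the
drifts satisfies $|\delta F|\le C\big(aD+D^2+a^2|\delta Y|+a^2\Delta\big)$. By
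Young's inequality and \eqref{pointwise},
$$
|\delta Y||\delta F|\le C\big(\eps_0^\beta D^2+\eps_0^{-1}a^2|\delta Y|^2
+N^\beta D^2+\Delta a^2\big).
$$
We integrate over $[v,u]$ and apply $\E_t$. The first term contributes at most
$C\eps_0^\beta J$. By \eqref{energyineq}, the second one contributes at most
$C\eps_0J$. Since $\|D\|_{[v,u]}\le C$, the last two contribute at most
$CN_t^{\beta/2}+C(\E_t\Delta)^{1/2}$, as in the proof of Lemma
\ref{lem:cacc}. On the other hand, It\^o's formula and the BDG inequality give
$$
\E_t\Big[\sup_{[v,u]}|\delta Y|^2+\int_v^u|\delta Z|^2\drm r\Big]
\le C\,\E_t\Big[|\delta Y_u|^2+\int_v^u|\delta Y||\delta F|\,\drm r\Big].
$$
Adding to this inequality its image under $\Eh$, we obtain
$J\le C\eps_0^\beta J+C(\M_t[|\delta Y_u|+\Delta])^{\beta/2}$, where $C$ does
not depend on $\eps_0$. As $J<\infty$, it suffices to take
$C\eps_0^\beta\le\frac12$.
\end{proof}

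We say that an interval $[v,u]$ is {\it calm} for a solution if
$\|a\|_{[v,u]}\le\eps_0$. Subintervals of calm intervals are calm. If $[v,u]$
is the union of at most $m$ consecutive calm intervals for $(Y,Z)$, then
iterating case (a) gives, for any other solution,
\begin{equation}\label{modulus}
\E\Big[\sup_{[v,u]}|\delta Y|^2+\int_v^u|\delta Z_r|^2\drm r\Big]
\le\omega_m\big(\E|\delta Y_u|\big).
\end{equation}
Here $\omega_m$ is a continuous nondecreasing function with $\omega_m(0)=0$,
which depends neither on $[v,u]$ nor on the solutions.

\begin{proof}[Proof of Theorem \ref{thm:bsde}]
Let $\xi$ be regular. Call $v\in[0,T]$ {\it good} if there is a solution on
$[v,T]$ for which $[v,T]$ is a finite union of calm intervals. The time $T$ is
good, and so is any time larger than a good time. In Steps 1 to 3 we show that
\begin{equation}\label{good}
\mbox{the time $0$ is good.}
\end{equation}
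In view of \eqref{modulus}, this proves (i) and (ii).

\smallskip\noindent
{\bf 1.} {\it If $v$ is good, then the solution on $[v,T]$ is unique, and $Y_r$
is regular for all $r\ge v$.} Uniqueness follows from \eqref{modulus}. Let
$[r,u]$ be calm. As $Y_r^{t,s}=Y_r^{t\wedge r,s\wedge r}$, Lemma
\ref{lem:stab} (b) gives
$\rho_{Y_r}\le C(\rho_{Y_u}+\rho_\theta)^{\beta/4}$. We conclude by backward
induction, starting from $Y_T=\xi$.

\smallskip\noindent
{\bf 2.} {\it If $v>0$ is good, then so is $v-h$ for small $h>0$.} We use the
fixed point argument of \cite{Tevzadze}. Let $\eta:=Y_v$, $\delta\in(0,1)$ and
$h\le\delta^2$. Consider the pairs $(Y,Z)$ on $[v-h,v]$ with $|Y|\le K+1$ and
$\|Z\|_{[v-h,v]}\le\delta$, so that $\|a\|^2_{[v-h,v]}\le3\delta^2$. Map such
a pair to
$$
\widetilde Y_t:=\E_t\Big[\eta-\int_t^vF_r\big(\theta_r,Y_r,Z_r,\Eh[Z_r]\big)
\drm r\Big]
$$
and its martingale integrand $\widetilde Z$. By \eqref{influence}, we have
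$\E_t|\eta-\E_t\eta|^2\le2K\rho_\eta(h)$ for $t\in[v-h,v]$. Together with
\eqref{energyineq}, this gives
$$
|\widetilde Y|\le K+C\delta^2,\qquad
\|\widetilde Z\|_{[v-h,v]}\le\big(2K\rho_\eta(h)\big)^{1/2}+C\delta^2 .
$$
In the same way, Assumption \ref{ass} (i) shows that the map is
$C\delta$--Lipschitz for the norm $\|Y\|_\infty+\|Z\|_{[v-h,v]}$. We choose
$\delta\le\eps_0/2$ small and then, $\eta$ being regular, $h$ small. The map is
then a contraction of the above set, and $[v-h,v]$ is calm for its fixed point.

\smallskip\noindent
{\bf 3.} {\it The infimum $t_*$ of the good times is good.} By Step 2,
$t_*<T$. By Step 1, there is a pair $(Y,Z)$ on $(t_*,T]$ which is a solution on
each $[t,T]$, $t>t_*$, and $Y_u$ is regular for each $u>t_*$. Set
$$
e(t,u):=\E_t\int_t^ua_r^2\,\drm r,\qquad
\varphi(u):=\sup_{t_*<t\le u}\|e(t,u)\|_\infty .
$$
The function $\varphi$ is bounded and nondecreasing. Let $t_*<t\le s\le u$ and
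$c:=\E_tY_u$. The equation gives
$$
Y_s-c=\big(\E_sY_u-\E_tY_u\big)-\E_s\int_s^uF\,\drm r .
$$
By \eqref{influence} and the bounds $|F|\le Ca^2$ and $\Eh[a^2]\le2a^2$, it
follows that
$$
\M_t|Y_s-c|\le2\rho_{Y_u}(s-t)+C\big(e(t,u)-e(t,s)\big).
$$
Inserting this in Lemma \ref{lem:cacc}, we get
$$
e(t,s)^{2/\beta}\le C_1\big(e(t,u)-e(t,s)+\rho_{Y_u}(s-t_*)+s-t_*\big),
$$
where $C_1$ does not depend on $(t,s,u)$. We move $e(t,s)$ to the left side,
and take the supremum over $\omega$ and $t$:
$$
\varphi(s)+C_1^{-1}\varphi(s)^{2/\beta}\le\varphi(u)+\rho_{Y_u}(s-t_*)+s-t_* .
$$
Let first $s\searrow t_*$ with $u$ fixed, and then $u\searrow t_*$. In this
order, no uniformity of $\rho_{Y_u}$ in $u$ is needed. The limit
$\ell:=\varphi(t_*+)$ satisfies $\ell+C_1^{-1}\ell^{2/\beta}\le\ell$, and so
$\ell=0$.

As $\E\int_{t_*}^Ta^2\drm r<\infty$, the pair $(Y,Z)$ extends to a solution on
$[t_*,T]$. By monotone convergence, $\|a\|^2_{[t_*,u]}\le\varphi(u)$, which is
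at most $\eps_0^2$ for $u$ close to $t_*$. Hence $t_*$ is good, and Step 2
forces $t_*=0$. This proves \eqref{good}.

\smallskip\noindent
{\bf 4.} We finally prove (iii). Let $\mathcal U_n$ be the union of the open
subsets of $\mathcal B_L$ over which any two solutions are at
$\dist_T$--distance at most $1/n$. By (ii), $\mathcal U_n$ contains the regular
elements. These are dense, because they include the functions of the type and
of finitely many values of $W$ which are uniformly Lipschitz in the latter. By
Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ set. Any $\xi$
in this set has at most one solution. If $\xi^m\to\xi$ with $\xi^m$ regular,
the corresponding solutions form a Cauchy sequence for $\dist_T$. Their drifts
converge in $\mathbb L^1$ by Assumption \ref{ass} (i), so the limit is a
solution with terminal value $\xi$.
\end{proof}

\section{An economy with a continuum of equilibria}

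In this section there are two agents with unit risk aversion, and
$W=W^0=B=(B^1,B^2)$ is a planar Brownian motion. There is one risky asset, with
$\sigma=(1,0)$. This is the market of \cite{KXZ}. We regard $Y=(Y^1,Y^2)$ and
$\xi=(\xi^1,\xi^2)$ as $\R^2$--valued, with one component for each agent. For a
bounded Lipschitz function $g:\R^2\to\R^2$, the endowment $g(B_T)$ is regular,
and we denote by $Y[g]$ the corresponding solution of \eqref{bsde}.

\begin{theorem}\label{thm:multi}
For each $T>0$, there is an open set $E\subset\R^2$ with Lebesgue--null
boundary such that the economy with endowments
$$
\xi^1=-\xi^2=12\,\big(\1_E-\1_{E^c}\big)(B_T)
$$
has a continuum of equilibria, with pairwise different price processes and
pairwise different vectors of expected utilities.
\end{theorem}

\subsection{Fast oscillations of the endowment}

\begin{lemma}\label{lem:explicit}
Let $j\in\{1,2\}$, and let $\eta$ be a bounded $\R^2$--valued function of $B_v$
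and $B^j_T$. Then $Y_t:=\psi_j^{-1}(\E_t[\psi_j(\eta)])$ defines a solution of
\eqref{bsde} on $[v,T]$ with terminal value $\eta$.
\end{lemma}

\begin{proof}
The process $Y$ is bounded, and its martingale part is square integrable and
driven by $B^j$ only. If $j=2$, then $\Pi Z^i=\lambda=0$. As $e^{-Y^i}$ is a
martingale, the drift of $Y^i$ is $\frac12|Z^i|^2$, as required. If $j=1$, then
$\Pi Z^i=Z^i$ and $\lambda=\frac12(Z^1+Z^2)$. As $e^{-\bar Y}$ and
$e^{-\bar Y}(Y^1-Y^2)$ are martingales, the drifts of $\bar Y$ and $Y^1-Y^2$
are $\frac12|\lambda|^2$ and $\lambda\cdot(Z^1-Z^2)$. So the drift of $Y^i$ is
$\lambda\cdot Z^i-\frac12|\lambda|^2$, in agreement with \eqref{f}.
\end{proof}

Let $\T:=\R/\mathbb Z$, and let $U$ be uniform on $\T$ and independent of $B$.
The next lemma says that a fast oscillation of the endowment in the direction
$j$ acts as one more period of Section \ref{sec:one}, placed just before
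maturity.

\begin{lemma}\label{lem:homog}
Let $G^\zeta:\R^2\times\T\to\R^2$, $\zeta\in\Gamma$, be uniformly bounded,
uniformly Lipschitz, and continuous in $\zeta$ for the uniform norm. Fix
$j\in\{1,2\}$, and set
$$
g^\zeta_\eps(x):=G^\zeta(x,x_j/\eps),\qquad
g^\zeta(x):=V_j\big(G^\zeta(x,U)\big).
$$
Then $\sup_{\zeta\in\Gamma}\dist_u\big(Y[g^\zeta_\eps],Y[g^\zeta]\big)\to0$ as
$\eps\searrow0$, for all $u<T$.
\end{lemma}

\begin{proof}
The arc $\Gamma$ is compact, and $\zeta\mapsto Y[g^\zeta]$ is continuous by
Theorem \ref{thm:bsde} (ii). It is thus enough to take sequences $\eps\to0$ and
$\zeta_\eps\to\zeta$, and to show that $\dist_u(Y^\eps,Y)\to0$, where
$Y^\eps:=Y[g_\eps^{\zeta_\eps}]$ and $Y:=Y[g^\zeta]$.

Fix $R\ge1$ and let $v:=T-R\eps^2$. Let $(\widetilde Y,\widetilde Z)$ be the
solution of Lemma \ref{lem:explicit} for
$\eta:=G^{\zeta_\eps}(B_v,B_T^j/\eps)$. As $\eta$ is $C/\eps$--Lipschitz in
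$B^j_T$, we have $|\widetilde Z|\le C/\eps$. Hence $[v,T]$ splits into calm
intervals for $\widetilde Y$, whose number is bounded in terms of $R$,
uniformly in $\eps$. Since $\E|\eta-Y^\eps_T|\le C\sqrt R\,\eps$, it follows
from \eqref{modulus} that $\E|Y^\eps_v-\widetilde Y_v|\to0$.

Given $\Fc_v$, the variable $B^j_T/\eps$ is Gaussian with variance $R$. Its law
modulo $1$ converges to that of $U$ in total variation as $R\to\infty$,
uniformly in the mean. Thus $|\widetilde Y_v-g^{\zeta_\eps}(B_v)|\le\tau_R$,
for constants $\tau_R\to0$ which do not depend on $\eps$. Moreover,
$g^{\zeta_\eps}(B_v)$ and $Y_v$ both converge to $g^\zeta(B_T)$ as $\eps\to0$.
Therefore $\limsup_\eps\E|Y^\eps_v-Y_v|\le\tau_R$.

By \eqref{good}, $[0,T]$ is the union of some number $m$ of calm intervals for
$Y$. Applying \eqref{modulus} on $[0,v]$, we get
$\limsup_\eps\dist_u(Y^\eps,Y)^2\le\omega_m(\tau_R)$, and we let $R\to\infty$.
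\end{proof}

\subsection{Construction of the digital option}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We start from the constant endowments $\zeta\in\Gamma$. We modify them by
oscillations which hardly change the solutions, and in the limit all these
endowments coincide. Let $\mu$ be the law of $B_T$.

\smallskip\noindent
{\bf 1.} {\it Configurations.} For a sequence of Lipschitz functions
$r_k:\R^2\to[0,1]$, $k\ge1$, set
$$
O_0:=\R^2,\qquad O_k:=\operatorname{int}\{r_k=1\},\qquad
D_k:=\operatorname{int}\{r_k=0\}.
$$
We call the sequence a configuration if $r_k=q_k$ outside $O_{k-1}$ for all
$k$, and $r_k\equiv q_k$ for large $k$. Then $O_k\cup D_k\subset O_{k-1}$, and
$O_k$ is empty for large $k$. By Proposition \ref{prop:orbits}, the function
\begin{equation}\label{config}
g^\zeta(x):=\Phi_1^{r_1(x)}\circ\dots\circ\Phi_N^{r_N(x)}\big(y_N(\zeta)\big)
\end{equation}
does not depend on $N$ for large $N$. It is Lipschitz uniformly in $\zeta$, and
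continuous in $\zeta$ for the uniform norm. On $O_{k-1}\setminus O_k$ we have
$r_l=1$ for $l<k$, and $r_l=q_l$ for $l>k$. As $\Phi_l^1$ is the identity,
\begin{equation}\label{local}
g^\zeta=\Phi_k^{r_k}\big(y_k(\zeta)\big)\ \mbox{ on }O_{k-1}\setminus O_k,
\quad\mbox{and in particular}\quad g^\zeta=c_k\ \mbox{ on }D_k .
\end{equation}
Hence $|g^\zeta|\le L$, for a constant $L$ which depends neither on $\zeta$ nor
on the configuration.

\smallskip\noindent
{\bf 2.} {\it A move of level $k$ and accuracy $\delta\in(0,1)$.} For
$(r,z)\in[0,1]\times\T$, let $h(r,z)$ be the proportion of the arc
$[z,z+\delta]$ which is covered by the arc $[0,r]$. The function $h$ is
Lipschitz, $\E[h(r,U)]=r$, $h(0,\cdot)=0$ and $h(1,\cdot)=1$. It is locally
constant, with value $0$ or $1$, outside the closed set
$$
\mathcal N:=\big\{(r,z):\ 0\mbox{ or }r\mbox{ belongs to the arc }
[z,z+\delta]\big\},
$$
and $\P[(r,U)\in\mathcal N]\le2\delta$ for each $r$. Choose a Lipschitz
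function $\chi:\R^2\to[0,1]$ which vanishes outside $O_{k-1}$, with
$\mu(O_{k-1}\setminus\operatorname{int}\{\chi=1\})\le\delta$, and set
$$
\tilde r(x,z):=(1-\chi(x))\,r_k(x)+\chi(x)\,h\big(r_k(x),z\big).
$$
The move replaces $r_k(x)$ by $\tilde r(x,x_j/\eps)$, where $j\in\{1,2\}$ has
the parity of $k$. It does not change $r_k$ outside $O_{k-1}$, nor where
$r_k\in\{0,1\}$. So $O_k$ and $D_k$ can only grow, the other sets are
unchanged, and we obtain a new configuration.

By the Riemann--Lebesgue lemma, $(B_T,B^j_T/\eps\bmod1)$ converges in law to
$(B_T,U)$. Since $\E[\tilde r(x,U)]=r_k(x)$ and $\mathcal N$ is closed, for
small $\eps$
\begin{equation}\label{move}
\mbox{the move changes $\textstyle\int r_k\,\drm\mu$ by at most $\delta$, and
then }\mu\big(O_{k-1}\setminus(O_k\cup D_k)\big)\le4\delta .
\end{equation}

Let $G^\zeta(x,z)$ be given by \eqref{config} with $\tilde r(x,z)$ in place of
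$r_k(x)$. Then $V_j(G^\zeta(x,U))=g^\zeta(x)$, where $g^\zeta$ and the sets
refer to the configuration before the move. Indeed, if
$x\notin O_{k-1}\setminus O_k$, then $\tilde r(x,\cdot)=r_k(x)$. Otherwise
$G^\zeta=\Phi_k^{\tilde r}(y_k(\zeta))$ as in \eqref{local}, and
$\psi_j(G^\zeta)$ is affine in $\tilde r$. By Lemma \ref{lem:homog}, for any
$u<T$ the $\dist_u$--distance between the solutions before and after the move
tends to zero with $\eps$, uniformly in $\zeta$.

\smallskip\noindent
{\bf 3.} {\it The limiting endowment.} We start from $r_k\equiv q_k$ for all
$k$, so that $g^\zeta\equiv\zeta$. In round $n=1,2,\dots$ we make moves of
levels $1,\dots,n$, in this order, with accuracy $2^{-n}$. Let $g^\zeta_m$ be
the function \eqref{config} after $m$ moves in total. At the $m$--th move we
take $\eps$ so small that \eqref{move} holds and
\begin{equation}\label{cauchy}
\sup_{\zeta\in\Gamma}\dist_{T-T/m}\big(Y[g_m^\zeta],Y[g_{m-1}^\zeta]\big)
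\le2^{-m-3}\operatorname{diam}\Gamma .
\end{equation}
Level $k$ is modified only in the rounds $n\ge k$, so that
$\int(r_k-q_k)\drm\mu\le2^{1-k}$ at all stages. Since $r_k=q_k$ outside
$O_{k-1}$ and $q_k<\frac12$, we get
$$
\mu(O_k)\le\int_{O_{k-1}}r_k\,\drm\mu\le\tfrac12\mu(O_{k-1})+2^{1-k},
\quad\mbox{whence}\quad\mu(O_k)\le(2k+1)2^{-k}.
$$
At the end of round $n$, the last inequality of \eqref{move} holds for all
$k\le n$, with $\delta=2^{-n}$. The complement of $D_1\cup\dots\cup D_n$ then
has $\mu$--measure at most $(6n+1)2^{-n}$.

Let $E$ and $E'$ be the unions, over all stages, of the sets $D_k$ with $k$ odd
and with $k$ even, respectively. The sets $D_k$ increase along the
construction. So by \eqref{local}, $g^\zeta_m(x)$ is eventually equal to $c_1$
if $x\in E$, and to $c_2$ if $x\in E'$. The open sets $E$ and $E'$ are thus
disjoint, and $\mu(E\cup E')=1$. It follows that $\partial E$ is
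Lebesgue--null, and that $\xi_m^\zeta:=g_m^\zeta(B_T)$ converges a.s. to the
endowment $\xi$ of the statement, {\it for every} $\zeta\in\Gamma$.

\smallskip\noindent
{\bf 4.} {\it The limiting equilibria.} By \eqref{cauchy}, $Y[g_m^\zeta]$
converges for each $\dist_u$, $u<T$, uniformly in $\zeta$. The limit
$(Y^\zeta,Z^\zeta)$ satisfies the dynamics \eqref{bsde} on $[0,T)$. By Lemma
\ref{lem:ass} and Fatou's lemma, $Y^\zeta$ is bounded and
$\E\int_0^T|Z^\zeta|^2\drm t<\infty$. Hence $Y^\zeta$ extends continuously to
$T$. To identify its terminal value, we apply Assumption \ref{ass} (iii) to
$Y[g_m^\zeta]$, with $s=T$ and $c=\E_t\xi_m^\zeta$, and let $m\to\infty$:
$$
|Y^\zeta_t-\E_t\xi|\le C\big(\M_t|\xi-\E_t\xi|+T-t\big)^{1/2},\qquad t<T .
$$
The right side tends to zero in $\mathbb L^2$ as $t\nearrow T$. So
$Y^\zeta_T=\xi$, and each $\zeta\in\Gamma$ yields an equilibrium by Proposition
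\ref{prop:reduction}.

The map $\zeta\mapsto Y^\zeta_0\in\R^2$ is continuous, as a uniform limit of
continuous maps. It is not constant, because \eqref{cauchy} gives
$|Y^\zeta_0-\zeta|\le\frac14\operatorname{diam}\Gamma$. As $\Gamma$ is
connected, this map takes a continuum of values. Finally, the optimal expected
utilities $-e^{-Y^i_0}$ are determined by the price process. Different values
of $Y_0^\zeta$ therefore correspond to different price processes.
\end{proof}

\appendix
\section{Appendix: proof in the one--period economy}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:orbits}]
{\bf 1.} We first exhibit a fixed point of
$\Phi:=\Phi_1^{q_1}\circ\Phi_2^{q_2}$. Let $\kappa:=(e^8+e^{-8})^{-1}$ and
$$
q_1:=\frac{3\kappa}{2(1+\kappa)},\qquad q_2:=\frac{1+\kappa}3,\qquad
u:=\frac{2-\kappa}{1+\kappa},\qquad u':=\frac{2-\kappa}{3\kappa}.
$$
Then $q_1,q_2\in(0,\frac12)$, $q_2u=1-q_2=\kappa u'$ and $q_1u'=1-q_1=u/2$. Set
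$$
y^*:=(4-\log u,\,-4-\log u),\qquad y^{**}:=(-4-\log u',\,4-\log u').
$$
We compute
\begin{align*}
q_2\psi_2(y^*)+(1-q_2)\psi_2(c_2)
&=\kappa u'\,(e^{-4}+e^{12},\,e^4+e^{-12})=u'(e^4,e^{-4})=\psi_2(y^{**}),\\
q_1\psi_1(y^{**})+(1-q_1)\psi_1(c_1)
&=\tfrac u2\big[(1,-8)+(1,24)\big]=u\,(1,8)=\psi_1(y^*).
\end{align*}
Thus $\Phi_2^{q_2}(y^*)=y^{**}$ and $\Phi(y^*)=y^*$.

\smallskip\noindent
{\bf 2.} We next show that $y^*$ is a saddle. The first line above gives
$$
D\Phi_2^{q_2}(y^*)=\operatorname{diag}(\vartheta,1-\vartheta),
\qquad\vartheta:=(1+e^{16})^{-1}.
$$
The relation $x=\Phi_1^{q_1}(y)$ reads
$$
e^{-\bar x}=q_1e^{-\bar y}+1-q_1,\qquad
x^1-x^2=24+w\,(y^1-y^2-24),\qquad w:=q_1e^{\bar x-\bar y}.
$$
At $y^{**}$ we have $w=\frac12$ and $y^1-y^2=-8$. Hence
$\drm\bar x=\frac12\drm\bar y$, $\drm w=-\frac14\drm\bar y$ and
$\drm(x^1-x^2)=\frac12\drm(y^1-y^2)+8\,\drm\bar y$, that is,
$$
D\Phi_1^{q_1}(y^{**})=\frac12\begin{pmatrix}5&4\\-4&-3\end{pmatrix}.
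$$
The characteristic polynomial of $D\Phi(y^*)$ is therefore
$$
P(z)=z^2+\big(\tfrac32-4\vartheta\big)z+\tfrac14\vartheta(1-\vartheta).
$$
As $P(-1)<0<P(0)$, one eigenvalue lies in $(-\infty,-1)$ and the other one in
$(-1,0)$.

\smallskip\noindent
{\bf 3.} So $\Phi$ is a smooth local diffeomorphism near $y^*$, and $y^*$ is a
hyperbolic fixed point with one unstable direction. By the unstable manifold
theorem \cite[Section 6.2]{KH}, there is a compact arc $\Gamma$ through $y^*$,
not reduced to a point, which the local inverse $\Phi^{-1}$ maps into itself.
The maps $y_{2m}(\zeta):=\Phi^{-m}(\zeta)$ and
$y_{2m-1}(\zeta):=\Phi_2^{q_2}(y_{2m}(\zeta))$ have the required properties.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDT} L. Bassou, M. F. Djete and N. Touzi. Mean field game of mutual
holding with common noise. arXiv preprint, March 2024.

\bibitem{BF} A. Bensoussan and J. Frehse. Smooth solutions of systems of
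quasilinear parabolic equations. {\it ESAIM Control Optim. Calc. Var.} 8, 2002.

\bibitem{FHT} S. Fan, Y. Hu and S. Tang. Multi-dimensional non-Markovian
backward stochastic differential equations of interactively quadratic
generators. arXiv:2410.08748.

\bibitem{Fontana} C. Fontana. Weak and strong no-arbitrage conditions for
continuous financial markets. {\it Int. J. Theor. Appl. Finance} 18, 2015.

\bibitem{FS} M. Fujii and M. Sekine. Mean-field equilibrium price formation
with exponential utility. {\it Stoch. Dyn.} 24, 2024.

\bibitem{GY} S. Geiss and J. Ylinen. Decoupling on the Wiener space, related
Besov spaces, and applications to BSDEs. arXiv:1409.5322.

\bibitem{HR} J. Harter and A. Richou. A stability approach for solving
multidimensional quadratic BSDEs. {\it Electron. J. Probab.} 24, 2019.

\bibitem{HSZ} U. Horst, E. Schmidek and H. Zhang. Multidimensional quadratic
BSDEs with weak interactions and their applications in mean-field games of
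controls. arXiv:2606.27640.

\bibitem{HIM} Y. Hu, P. Imkeller and M. M\"uller. Utility maximization in
incomplete markets. {\it Ann. Appl. Probab.} 15, 2005.

\bibitem{Jackson} J. Jackson. The reverse H\"older inequality for matrix-valued
stochastic exponentials and applications to quadratic BSDE systems.
arXiv:2202.13886.

\bibitem{JZ} J. Jackson and G. \v Zitkovi\'c. Existence and uniqueness for
non-Markovian triangular quadratic BSDEs. arXiv:2101.12302.

\bibitem{KXZ} C. Kardaras, H. Xing and G. \v Zitkovi\'c. Incomplete stochastic
equilibria for dynamic monetary utility. arXiv:1505.07224.

\bibitem{KH} A. Katok and B. Hasselblatt. {\it Introduction to the Modern
Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem{Kazamaki} N. Kazamaki. {\it Continuous Exponential Martingales and
BMO}. Lecture Notes in Mathematics 1579, Springer, 1994.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak. Convex integration for Lipschitz
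mappings and counterexamples to regularity. {\it Ann. of Math.} 157, 2003.

\bibitem{Radner} R. Radner. Existence of equilibrium of plans, prices, and
price expectations in a sequence of markets. {\it Econometrica} 40, 1972.

\bibitem{Tevzadze} R. Tevzadze. Solvability of backward stochastic differential
equations with quadratic growth. {\it Stochastic Process. Appl.} 118, 2008.

\bibitem{Wang} S. Wang. Universal existence and generic uniqueness for
quadratic BSDE systems in a two-player stochastic differential game.
arXiv:2609.29762.

\bibitem{Widman} K.-O. Widman. H\"older continuity of solutions of elliptic
systems. {\it Manuscripta Math.} 5, 1971.

\bibitem{XZ} H. Xing and G. \v Zitkovi\'c. A class of globally solvable
Markovian quadratic BSDE systems and applications. {\it Ann. Probab.} 46, 2018.

\bibitem{Zhang} H. Zhang. Mean-field quadratic BSDEs and related mean-field
portfolio games of controls. arXiv:2609.07909.

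\end{thebibliography}
\end{document}
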